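\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\pp}{\mathsf{P}}
\newcommand{\ee}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ON}{\mathrm{ON}}
\newcommand{\OFF}{\mathrm{OFF}}
\newcommand{\cA}{\mathcal{A}}

\title{\textbf{Breakdown of the propagation of chaos in Kac's derivation of the Boltzmann equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\footnotesize Kac and McKean justified the homogeneous Boltzmann equation for Maxwellian molecules as the law of large numbers of a system of $N$ colliding particles. We show that this law of large numbers can fail for an elastic gas with independent initial velocities of finite energy and entropy. For each $\gamma\in(-1,0)$ and $1<p<3/(3+\gamma)$, Theorem \ref{thm:main} provides a cutoff kernel comparable to $|v-w|^\gamma$, and a compactly supported density in $\mathrm L^p$, for which the empirical measure stays random as $N\to\infty$. This happens at every small positive time and along every subsequence. Even the law of one particle has no limit. The exponent is sharp: for $p>3/(3+\gamma)$, chaos propagates on an initial time interval (Theorem \ref{thm:pos}). The breakdown also occurs for arbitrarily small, weakly singular perturbations of a Maxwellian kernel (Theorem \ref{thm:max}). The proof has three parts: 1) a geometric chain of cold clusters, in which grazing collisions allow each cluster to disable a much heavier one; 2) estimates, uniform in $N$ and in the scale, on all the other collisions; 3) a parity law (Theorem \ref{thm:parity}), by which the macroscopic state depends on whether the last cluster present in the initial sample has even or odd index.}
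\end{abstract}

\tableofcontents

\section{Introduction and new results}

Dolera and Regazzini \cite{DR} found the exact rate at which solutions of the homogeneous Boltzmann equation for Maxwellian molecules relax to equilibrium. They stress that the physical value of such a result depends on the relevance of the Boltzmann description, which assumes that colliding particles are independent. For Maxwellian molecules this assumption is backed by the theorem of Kac and McKean on the propagation of chaos. Extending that theorem to the other collision kernels is a main goal of Kac's program.

The natural hypotheses on an initial datum are finiteness of mass, energy and entropy. We prove that they do not suffice for soft potentials, however close to the Maxwellian case, and we locate the threshold of integrability above which the derivation is valid.

\subsection{The equation and the particle system}

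Two particles with velocities $v,w\in\R^3$, colliding with parameter $\omega\in S^2$, acquire the velocities
$$
v_*=v+\kappa,\qquad w_*=w-\kappa,\qquad\text{where}\quad u:=w-v,\quad \kappa:=(u\cdot\omega)\omega .
$$
We call $\kappa$ the \emph{kick} and $\hat u:=u/|u|$ the \emph{axis} of the collision. A \emph{kernel} is a measurable function $B(r,x)\ge0$ of $r=|u|$ and $x=\hat u\cdot\omega$, even in $x$, with $B(0,\cdot):=0$. Let $\ud\omega$ be the uniform probability on $S^2$, and put
$$
\cA\varphi(v,w):=\int_{S^2}[\varphi(v_*)-\varphi(v)]\,B(|u|,\hat u\cdot\omega)\,\ud\omega .
$$
A \emph{weak solution} of the Boltzmann equation is a weakly continuous family of probability measures $f_t$, with locally bounded second moments, such that
\begin{equation}\label{eq:boltz}
\langle\varphi,f_t\rangle=\langle\varphi,f_0\rangle+\int_0^t\langle\cA\varphi,f_s\otimes f_s\rangle\,\ud s
\end{equation}
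for every bounded Lipschitz $\varphi$. Throughout, $\gamma\in(-1,0)$. A kernel is \emph{regular of order} $\gamma$ if $B(r,x)=\Phi(r)b(x)$, where $b(x)/|x|$ extends to a smooth, even, strictly positive function on $[-1,1]$, $\Phi$ is smooth on $(0,\infty)$, and
\begin{equation}\label{eq:regular}
C^{-1}r^\gamma\le\Phi(r)\le Cr^\gamma,\qquad|\Phi'(r)|\le Cr^{\gamma-1}
\end{equation}
for some $C$. These are soft potentials with Grad's cutoff. Maxwellian molecules correspond to $\Phi\equiv1$.

In \emph{Kac's process} $(V_1(t),\dots,V_N(t))$, each unordered pair of particles collides with parameter in $\ud\omega$ at rate $N^{-1}B\,\ud\omega$. The initial velocities will always be independent, with a common density $f_0$ that does not depend on $N$. All our kernels satisfy $B\le C(1+r^\gamma)$, and the process then has finitely many jumps in bounded time intervals (Appendix \ref{a:explosion}). Its empirical measure is
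$$
\mu^N_t:=\frac1N\sum_{i=1}^N\delta_{V_i(t)} .
$$

\subsection{The problem and its motivations}

\emph{Chaos holds at time} $t$ if the law of $(V_1(t),V_2(t))$ converges weakly to a product measure as $N\to\infty$. Equivalently, $\mu_t^N$ converges in probability to a non-random measure \cite[Proposition 2.2]{Sz91}. Compactness alone gives the following weaker statement, proved in Appendix \ref{a:limits}.

\begin{prop}\label{prop:limits}
Let $B$ be regular of order $\gamma$ and let $f_0$ have finite second moment. Then the laws of the processes $(\mu^N_t)_{t\ge0}$ are tight, and each limit point is concentrated on weak solutions with datum $f_0$.
\end{prop}

Kac's problem is whether these limit points are deterministic. If they are not, the initial density does not predict the macroscopic evolution, two particles remain correlated however large the gas is, and simulations of Kac's process are not reproducible.

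\subsection{Earlier work on the propagation of chaos}

For bounded kernels, chaos propagates from any initial law; see Kac \cite{Kac}, McKean \cite{McK}, and Graham and M\'el\'eard \cite{GM}. Hard spheres and hard potentials were treated by Gr\"unbaum \cite{Gr}, Sznitman \cite{Sz84}, Mischler and Mouhot \cite{MM}, and Heydecker \cite{He}. For soft potentials, Xu \cite{Xu} dealt with Nanbu's system. Fournier and Mischler \cite{FM} proved chaos for Kac's system with inverse power laws, $-2<\gamma<0$, and data of finite Fisher information, using the monotonicity theorem of \cite{ISV}. Quantitative results appear in \cite{LXZ,Q}. The exponent $3/(3+\gamma)$ occurs in the uniqueness theorems of Fournier and Gu\'erin \cite{FG} and of Fournier and Mouhot \cite{FMo}.

On the negative side, Wennberg \cite{We} constructed homogeneous solutions with increasing energy. The preprint \cite{OA} proves non-uniqueness for the inhomogeneous hard-sphere equation, from a datum made of cold jets at infinitely many scales. Neither work concerns a particle system. We know of no published example in which Kac's process, started from a fixed product law of finite energy, fails to be chaotic.

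Two ideas used below come from elsewhere. Norris \cite[Section 3]{No} obtained two solutions of a coagulation equation from the chain $\dot m_k=-\lambda_km_km_{k+1}$, whose even and odd truncations have different limits. Our parity mechanism is his. The work here is to realize such a chain with reversible elastic collisions and an everywhere positive kernel, and to control it in the $N$-particle system. Kernels concentrated near a prescribed speed and angle were used by Silvestre \cite{Si} to disprove the monotonicity of the entropy production. Randomness that survives a vanishing-noise limit is known in turbulence as spontaneous stochasticity; see \cite{BGK}.

\subsection{The main results}

\begin{thm}\label{thm:main}
Let $\gamma\in(-1,0)$ and $1<p<3/(3+\gamma)$. There are a kernel $B$, regular of order $\gamma$, a compactly supported probability density $f_0\in\mathrm L^p(\R^3)$, smooth away from the origin, and constants $T,c>0$, with the following property. For every $t\in(0,T]$ there are a smooth $\varphi:\R^3\to[0,1]$ with compact support and a number $m>0$ such that
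\begin{equation}\label{eq:two}
\pp\big[\langle\varphi,\mu^N_t\rangle\ge m/4\big]\ge c\qquad\text{and}\qquad\pp\big[\langle\varphi,\mu^N_t\rangle\le m/100\big]\ge c
\end{equation}
for all sufficiently large $N$, and
\begin{equation}\label{eq:osc}
\liminf_{N\to\infty}\ee\,\varphi(V_1(t))<\limsup_{N\to\infty}\ee\,\varphi(V_1(t)).
\end{equation}
In particular, chaos fails at time $t$ along every subsequence.
\end{thm}

The range of $p$ cannot be enlarged, except possibly to include its endpoint.

\begin{thm}\label{thm:pos}
Let $B$ be regular of order $\gamma$, and let $f_0\in\mathrm L^p(\R^3)$, $p>3/(3+\gamma)$, be a probability density with finite second moment. Then, for some $T>0$, equation \eqref{eq:boltz} has exactly one weak solution $f_t$ on $[0,T]$, and $\mu^N_t\to f_t$ in probability for every $t\le T$.
\end{thm}

The last statement shows that the theorem of Kac and McKean does not survive small singular perturbations of the kernel.

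\begin{thm}\label{thm:max}
Let $b_0(x)$ be a bounded Maxwellian kernel, $\gamma\in(-1,0)$, $1<p<3/(3+\gamma)$ and $\delta_0>0$. There is a kernel $P$, smooth for $r>0$, with $P(r,x)\le\delta_0r^\gamma\mathbf 1_{\{r\le\delta_0\}}$, such that \eqref{eq:two} and \eqref{eq:osc} hold for $B=b_0+P$, with $f_0,T,c,\varphi,m$ as described in Theorem \ref{thm:main}.
\end{thm}

\noindent\emph{Remarks}
\begin{enumerate}
\item The variance of $\langle\varphi,\mu_t^N\rangle$ differs from the covariance of $\varphi(V_1(t))$ and $\varphi(V_2(t))$ by $O(1/N)$. By \eqref{eq:two}, this covariance stays bounded away from zero, although the particles are exactly independent at time $0$.
\item By Proposition \ref{prop:limits} and \eqref{eq:two}, every limit point of the empirical process is a non-degenerate random weak solution. In \cite{DR}, a random probability measure serves to represent a deterministic solution. Here the macroscopic state itself is random.
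\item Given $s<\infty$, taking $|\gamma|<3/s$ makes the perturbation in Theorem \ref{thm:max} arbitrarily small in $\mathrm L^s(\ud u\,\ud\omega)$.
\item The kernel of Theorem \ref{thm:main} is designed for the purpose, and the theorem leaves the exact power $\Phi(r)=r^\gamma$ undecided. It shows that no derivation for soft potentials can rest only on bounds such as \eqref{eq:regular}, the conservation laws and the $H$-theorem.
\end{enumerate}

\subsection{A parity law for the empirical measure}\label{sect:construction}

Put $g:=-\gamma$. Since $p<3/(3-g)$, we can fix $\alpha$ and $a$ with
$$
3(1-1/p)<\alpha<a<g,\qquad\text{and we set}\quad\beta:=g-a .
$$
Four more parameters are chosen in the following order. First, $A$ is a large absolute constant. Second, $\Lambda\ge100$ is so large that
\begin{equation}\label{eq:param}
q:=\Lambda^\alpha\ge10^8A^8,\qquad\rho:=\Lambda^{g-\alpha}\ge A^2 .
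\end{equation}
Third, $\eps:=\Lambda^{-n}/4$ with a large integer $n\ge2$. Last, $\theta>0$ is small. For $k\ge0$ set
$$
r_k:=\Lambda^{-k},\quad\ell_k:=\theta\eps r_k,\quad m_k:=\tfrac13(q-1)q^{-k-1},\quad\tau_k:=r_k^g/m_k,\quad t_k:=A\tau_k ,
$$
and $M_k:=Nm_k$. Note that $\tau_{k+1}=\tau_k/\rho$ and $r_k^{-g}/N=1/(M_k\tau_k)$.

\medskip\noindent\emph{The datum.} Let $e_1,e_2,e_3$ be the canonical basis. Put $\nu_k:=e_1$ for odd $k$ and $\nu_k:=e_2$ for even $k$. The three \emph{centers of level} $k$ are
$$
c_k:=-\sum_{l>k}r_l\nu_l,\qquad c_k':=c_k-\eps r_k\nu_{k+1},\qquad c_k'':=c_k+\tfrac12r_ke_3 ,
$$
so that $c_k-c_{k-1}=r_k\nu_k$. Fix a smooth probability density supported in the unit ball. Around each center of level $k$ place a copy of it, rescaled to radius $\ell_{k+1}/200$ and mass $m_k$. Let $f_0$ be the sum of these copies. It is a compactly supported probability density, smooth away from $0$. It belongs to $\mathrm L^p$, because $\sum_km_k^pr_k^{-3(p-1)}<\infty$.

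The sets of particles that start around $c_k$, $c_k'$, $c_k''$ are the \emph{clusters} $S_k$, $S'_k$, $S''_k$. A particle keeps its label for ever.

\medskip\noindent\emph{The kernel.} Choose smooth functions $\chi_0,\chi_0',\chi_0'':(0,\infty)\to[0,1]$ such that their dilates $\chi_k(r):=\chi_0(r/r_k)$, and similarly $\chi'_k$ and $\chi_k''$, satisfy
$$
\begin{array}{lll}
&\text{value $1$ if}&\text{value $0$ unless}\\[2pt]
\chi_k:\quad&\ell_k/2\le|r-r_k|\le3\ell_k\qquad&\ell_k/4<|r-r_k|<4\ell_k\\
\chi'_k:&|r/(\eps r_k)-1|\le\Lambda^{-3}&|r/(\eps r_k)-1|<2\Lambda^{-3}\\
\chi''_k:&|2r/r_k-1|\le\Lambda^{-3}&|2r/r_k-1|<2\Lambda^{-3}.
\end{array}
$$
Their supports, called \emph{windows}, are pairwise disjoint. Let $b_\theta$ be smooth, even and supported in $\{\theta\le|x|\le2\theta\}$, with $0\le b_\theta\le2/\theta$ and $\int_0^1b_\theta=1$. Define
$$
\Phi_0(r):=\sum_{k\ge0}r_k^{-g}\Big[\chi_k(r)+\frac{\chi_k'(r)+\chi''_k(r)}{100A}\Big]\ \le\ 2r^{-g}.
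$$
We consider any kernel of the form
\begin{equation}\label{eq:kernel}
B=\Phi_0b_\theta+B',\qquad0\le B'(r,x)\le\theta^2(1+r^{-g}).
\end{equation}

\noindent\emph{The observables.} Put $L_k:=\eps^{-1/2}\ell_k$. For $k\ge1$, let $\varphi_k:\R^3\to[0,1]$ be smooth, supported in
$$
\big\{v:\ |v-c_k|\le\eps r_k/2,\ \ \big||v-c_{k-1}|-r_k\big|\le L_k\big\},
$$
and equal to $1$ on the set obtained by halving both bounds.

An initial configuration has \emph{depth} $K$ if each cluster of level $l\le K$ contains between $M_l/2$ and $2M_l$ particles, and all the other clusters are empty.

\begin{thm}\label{thm:parity}
The parameters can be chosen so that the following holds for every kernel \eqref{eq:kernel}. Suppose $M_K\ge\sqrt q$. Conditionally on the initial configuration having depth $K$, with probability at least $0.995$, for all $1\le k\le K$ and $t\in[t_{k+1},t_k]$,
$$
\langle\varphi_k,\mu^N_t\rangle\ge m_k/4\ \text{ if $K-k$ is even},\qquad\langle\varphi_k,\mu^N_t\rangle\le m_k/100\ \text{ if $K-k$ is odd}.
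$$
Moreover, without conditioning, $\pp[\langle\varphi_k,\mu^N_t\rangle\le3m_k]\to1$ as $N\to\infty$, for fixed $k\ge1$ and $t\in[t_{k+1},t_k]$.
\end{thm}

Informally, the mechanism is this. The relative speed of $S_k$ and $S_{k-1}$ initially lies in the central gap of $\chi_k$. After a time of order $t_k$, collisions with $S'_k$ move part of $S_k$ into the window. These particles then strike those of $S_{k-1}$. Grazing kicks are almost orthogonal to the axis, so one particle can strike many times without leaving the window. But the same kicks change the speed of their targets relative to $S_{k-2}$, and so disable them before they can act. Collisions with $S''_k$ give a finite lifetime to the few particles of $S_k$ that escape being disabled. Hence level $k$ disables level $k-1$, unless level $k+1$ has disabled it first.

\section{Proofs}

We begin with Theorem \ref{thm:parity}. Some elementary verifications are left to the Appendix.

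\subsection{Proof of Theorem \ref{thm:parity}}

Until the final step, fix $k\ge1$ and condition on an initial configuration satisfying
\begin{quote}
$(\mathrm H_k)$\quad each cluster of level $l\le k$ has between $M_l/2$ and $2M_l$ particles, and the other clusters have at most $M_k$ particles in total.
\end{quote}
Only times $t\le t_{k-1}$ are considered. Constants $C$ may depend on $g,\alpha,a,A,\Lambda$, and constants $C_\eps$ also on $\eps$. Constants $C_1$ are absolute. We write $o(1)$ for a quantity that depends only on the parameters and satisfies $\lim_{\eps\to0}\limsup_{\theta\to0}o(1)=0$. None of these depends on $k$, $N$, $B'$ or the configuration. We always take $\eps$ small in terms of $A,\Lambda$, and $\theta$ small in terms of $\eps$.

Mark each collision according to the term of \eqref{eq:kernel} that produces it, and call it \emph{resonant} if that term is $\Phi_0b_\theta$. Three kinds of resonant collisions are called \emph{planned}:
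\begin{itemize}
\item an \emph{$l$-strike}, between $S_l$ and $S_{l-1}$ in the window of $\chi_l$;
\item an \emph{$l$-start}, between $S_l$ and $S_l'$ in the window of $\chi'_l$;
\item an \emph{$l$-stop}, between $S_l$ and $S_l''$ in the window of $\chi''_l$.
\end{itemize}
A particle of $S_l$ is \emph{active} until its first $(l+1)$-strike or $l$-stop. Let $a_l(t)$ be the number of active particles of $S_l$ at time $t$. Define the events
\begin{align*}
\ON_l&:=\{\text{at most $A^{-1/4}M_l$ particles of $S_l$ have had an $(l+1)$-strike by time $t_l$}\},\\
\OFF_l&:=\{a_l(t_{l+1})\le A^{-3/2}M_l\},\\
F_l&:=\{\text{at most $3A^{-2}M_l$ particles of $S_l$ have had an $l$-strike by time $t_{l+1}$}\}.
\end{align*}
There are no $0$-strikes, so $F_0$ always holds. The core of the proof is the following.

\begin{prop}\label{prop:gate}
For a suitable choice of the parameters, under $(\mathrm H_k)$ there is an event $G_k$ of probability at least $1-15A^4/M_k$ on which:
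\begin{enumerate}
\item[(a)] $F_k$ holds;
\item[(b)] $\OFF_k$ implies $\ON_{k-1}$;
\item[(c)] $\ON_k$ and $F_{k-1}$ together imply $\OFF_{k-1}$;
\item[(d)] for $t\in[t_{k+1},t_k]$, the number $\langle\varphi_k,\mu_t^N\rangle$ is at most $3m_k$; it is at least $m_k/4$ under $\ON_k$, and at most $m_k/100$ under $\OFF_k$.
\end{enumerate}
\end{prop}

We need three tools. The first is a martingale inequality. Let $X(t)$ be a sum, over the collisions up to time $t$, of quantities in $[0,J]$ determined by the past and by the collision itself. Let $\hat X$ be its compensator, whose derivative we call the \emph{intensity} of $X$. The predictable quadratic variation of $X-\hat X$ is at most $J\hat X$. Stopping when $\hat X$ reaches $y$ and applying Doob's inequality gives
\begin{equation}\label{eq:mart}
\pp\big[\exists t:\ \hat X(t)\le y,\ |X(t)-\hat X(t)|>z\big]\le Jy/z^2 .
\end{equation}
In particular, $\hat X(t)\le o(1)y$ implies $X(t)\le o(1)y$, outside an event of probability $o(1)J/y$. In the same way, a counting process bounded by $y$ satisfies
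\begin{equation}\label{eq:count}
\pp\big[\sup\nolimits_t|X(t)-\hat X(t)|>z\big]\le y/z^2 .
\end{equation}

The second tool concerns a single collision. Since $\pm\omega$ give the same kick, we may write $\omega=x\hat u+\sqrt{1-x^2}\,\xi$. Under $\ud\omega$, the variable $x$ is then uniform on $[0,1]$, and $\xi$ is independent of $x$ and uniform on the unit circle of $\hat u^\perp$. Thus
\begin{equation}\label{eq:kick}
\kappa=|u|x^2\,\hat u+|u|x\sqrt{1-x^2}\,\xi,\qquad|\kappa|=|u|x .
\end{equation}
Let $\ee_\xi$ denote the average over $\xi$.

\begin{prop}\label{prop:ineq}
Let $r\ge0$, $y\in\R^3$ and $h(v):=\max\{r,|v-y|\}$. For $0<\sigma<1$ there is $C(\sigma)$ such that
\begin{equation}\label{eq:circle}
\ee_\xi\,h(v_*)^{-\sigma}\le C(\sigma)(1-x^2)^{-1/2}h(v)^{-\sigma}.
\end{equation}
If $r>0$, then for every $s>0$
\begin{equation}\label{eq:weight}
|u|^{-g}\min\{1,s|u|/h(v)\}\le2r^{-g}(s^\beta+s^g)\,(r/h(w))^a .
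\end{equation}
\end{prop}

The third tool says that the centers resonate only as intended.

\begin{prop}\label{prop:dist}
If $y$ is a center other than $c_l$, $c_{l\pm1}$, $c_l'$, $c_l''$, then for some $i$
$$
|c_l-y|\in r_i\,[1+\eps^2/3,\ 6/5]\ \cup\ \tfrac12r_i\,[1+\Lambda^{-2},\ 6/5].
$$
Hence, for small $\theta$, the relative distance of $|c_l-y|$ from all windows is at least $1/C_\eps$.
\end{prop}

The proofs are in Appendices \ref{a:ineq} and \ref{a:dist}.

\subsubsection{Localization of the clusters}

Put $h(v):=\max\{r_k,|v|\}$, $\psi(v):=(r_k/h(v))^a$ and $\eta:=\theta^{\beta/8}$. Particle $i$ is \emph{localized} at time $t$ if the total length of its kicks up to $t$ is at most $\eta h(V_i(0))$. Otherwise it is \emph{astray}. A localized particle whose cluster has center $y$ lies within $3\eta h(y)$ of $y$.

\begin{prop}\label{prop:loc}
Outside an event of probability $o(1)/M_k$, for all $t\le t_{k-1}$,
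\begin{equation}\label{eq:loc}
Y(t):=\sum_i\psi(V_i(t))\le CM_k,\qquad\sum_{i\ \mathrm{astray}}\big[\psi(V_i(0))+\psi(V_i(t))\big]\le C\eta M_k .
\end{equation}
In particular, at most $C\eta M_k$ particles of levels $k-1$ and $k$ are astray.
\end{prop}

\begin{proof}
Centers of level $l$ have norm between $r_{l+1}$ and $r_l$. Since $q<\Lambda^a$, hypothesis $(\mathrm H_k)$ gives
$$
Y(0)\le CM_k\sum_{j\ge0}(q\Lambda^{-a})^j\le CM_k .
$$
Give a jump from $v$ to $v_*$ the size
$$
d(v,v_*):=\max\{\psi(v),\psi(v_*)\}\,\min\{1,|v_*-v|/h(v)\}\le1 .
$$
Let $\Xi_i(t)$ be the total size of the jumps of particle $i$, and $\Xi:=\sum_i\Xi_i$. Distinguishing whether or not $|v_*-v|\le h(v)/2$, one finds $|\psi(v_*)-\psi(v)|\le4d(v,v_*)$. Hence
\begin{equation}\label{eq:psi}
\psi(V_i(t))\le\psi(V_i(0))+4\Xi_i(t).
\end{equation}
Up to and including the jump that sends $i$ astray, its jumps begin at points where $h$ is within a factor $2$ of $h(V_i(0))$. Therefore
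\begin{equation}\label{eq:astray}
\Xi_i(t)\ge\tfrac14\eta\,\psi(V_i(0))\qquad\text{if $i$ is astray at time $t$.}
\end{equation}
By \eqref{eq:circle},
$$
\ee_\xi\,d(v,v_*)\le C(1-x^2)^{-1/2}\psi(v)\min\{1,x|u|/h(v)\}.
$$
Multiply by $B\le|u|^{-g}(2b_\theta(x)+\theta^2)+\theta^2$, apply \eqref{eq:weight} with $s=x$, and integrate in $x$. This gives
$$
\int_{S^2}d(v,v_*)\,B\,\ud\omega\le C\theta^\beta r_k^{-g}\psi(v)\psi(w)+C\theta^2\psi(v).
$$
So the intensity of $\Xi$ is at most $C\theta^\beta Y^2/(M_k\tau_k)+C\theta^2Y$.

Let $\zeta$ be the first time at which $\Xi>\eta^2M_k$. Before $\zeta$ we have $Y\le CM_k$ by \eqref{eq:psi}. Since $t_{k-1}\le C\tau_k\le C$, it follows that $\hat\Xi(\zeta\wedge t_{k-1})\le C\eta^8M_k$. By \eqref{eq:mart}, $\pp[\zeta\le t_{k-1}]\le C\eta^4/M_k$. On the complementary event, \eqref{eq:psi} and \eqref{eq:astray} give \eqref{eq:loc}.
\end{proof}

\subsubsection{The unplanned collisions}

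Call a planned collision \emph{proper} if both partners are localized just before it. Each collision of a particle $i\in S_k\cup S_{k-1}$ that is localized just before it is charged to $i$, at the cost
$$
\eps^{1/4}\ \text{ if it is proper},\qquad\min\{1,100|\kappa|/\ell_k\}\ \text{ otherwise}.
$$
The particle is \emph{good} at time $t$ if it is localized and its total cost is less than $1$. A planned collision of such a particle has $|\kappa|\ge\ell_k/2$. A good particle therefore has the following properties:
\begin{equation}\label{eq:good}
\begin{array}{l}
\text{all its planned collisions were proper, and they number less than $\eps^{-1/4}$;}\\
\text{its other kicks have total length less than $\ell_k/100$.}
\end{array}
\end{equation}

\begin{prop}\label{prop:good}
Outside an event of probability $o(1)/M_k$, all but $o(1)M_k$ particles of $S_k\cup S_{k-1}$ are good up to time $t_{k-1}$.
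\end{prop}

\begin{proof}
Assume \eqref{eq:loc}. Consider a localized particle of $S_l$, $l\in\{k-1,k\}$, with velocity $v$, so that $h(v)\le Cr_k$. We bound the intensity of its cost in five cases.

\emph{Collisions due to $B'$.} Here $|\kappa|\le|u|$. By \eqref{eq:weight} with $s=C_\eps/\theta$, the intensity is at most
$$
\theta^2+C_\eps\theta^{2-g}Y/(M_k\tau_k)\le C_\eps\theta/\tau_k .
$$

\emph{Resonant collisions with a partner that is astray.} Here $|\kappa|\le2\theta|u|$. By \eqref{eq:weight} with $s=C_\eps$, and by \eqref{eq:loc}, the intensity is at most $C_\eps\eta/\tau_k$.

\emph{Resonant collisions with a localized particle of $S_l$.} Here $|u|\le C\eta r_k$. The rate for each partner is at most $2|u|^{-g}/N$, and the cost is at most $C_\eps|u|/r_k$. Since $g<1$, the intensity is at most $C_\eps\eta^{1-g}/\tau_k$.

\emph{Proper collisions.} The partners belong to levels $k-2,\dots,k+1$, so there are at most $CM_k$ of them. The rate for each is at most $r_{k+1}^{-g}/N$. The intensity is at most $C\eps^{1/4}/\tau_k$.

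\emph{Other resonant collisions.} The partner would be a localized particle of another cluster, with center $y$. Since $|c_l-y|\ge h(y)/C_\eps$, the relative speed would be $|c_l-y|$ up to a relative error $C_\eps\eta$. By Proposition \ref{prop:dist}, $y$ would be one of $c_{l\pm1},c_l',c_l''$, and the collision would be proper. So this case does not occur.

The total cost of all particles thus has compensator at most $(C\eps^{1/4}+C_\eps\eta^{1-g})M_k$ at time $t_{k-1}$, and its jumps are at most $2$. Conclude by \eqref{eq:mart} and Proposition \ref{prop:loc}.
\end{proof}

\subsubsection{Relative speeds between consecutive levels}

In this sub-subsection and the next, a \emph{pair} is a couple $(i,j)$ with $i\in S_k$ and $j\in S_{k-1}\cup\{\star\}$. Here $\star$ is a fictitious good particle, which rests at $c_{k-1}$ and never collides. Pairs $(i,\star)$ have weight $M_k$ and the others have weight $1$. Put $D_{ij}:=|V_i-V_j|$. A pair is good if both its members are.

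The planned collisions of the members of a pair are sorted as follows. In each case, the axis of a proper collision is within $C_\eps\eta$ of the stated direction, up to sign.
$$
\begin{array}{lll}
\text{type}&\text{collisions}&\text{direction}\\[2pt]
\text{\emph{neutral}}&\text{$k$-strikes of $i$ or $j$; $(k-1)$-starts of $j$}&\nu_k\\
\text{\emph{starting}}&\text{$k$-starts of $i$}&\nu_{k+1}\\
\text{\emph{scrambling}}\ \ &\text{$(k+1)$-strikes of $i$; $(k-1)$-strikes of $j$}\ \ &\nu_{k+1}\\
&\text{$k$-stops of $i$; $(k-1)$-stops of $j$}&e_3
\end{array}
$$
A pair is \emph{scrambled} once one of its members has had a scrambling collision. In an unscrambled pair, $i$ is active. A $k$-start is \emph{successful} if $|\kappa\cdot\nu_k|\ge2\ell_k/3$.

\begin{prop}\label{prop:pairs}
(i) A good unscrambled pair satisfies $|D_{ij}-r_k|\le L_k/2$. Moreover, $\chi_k(D_{ij})=0$ if $i$ has had no $k$-start, and $\chi_k(D_{ij})=1$ if $i$ has had exactly one $k$-start and it was successful.

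(ii) Call a pair \emph{exceptional} if it is not good, or if it is scrambled and $|D_{ij}-r_k|\le L_k$. Outside an event of probability $o(1)/M_k$, the exceptional pairs have total weight $o(1)M_k^2$ at all times $t\le t_{k-1}$.
\end{prop}

\begin{proof}
While both members are localized, $V_i-V_j$ is within $C\eta r_k$ of $r_k\nu_k$. By \eqref{eq:kick}, a proper neutral kick has length at most $C\theta r_k$, and its component along its own axis is at most $C\theta^2r_k$. It therefore changes $D_{ij}$ by at most $C_\eps\eta\theta r_k$. In view of \eqref{eq:good}, the neutral and unplanned collisions of a good pair contribute at most $3\ell_k/100$ to the total variation of $D_{ij}$. Initially, $|D_{ij}-r_k|\le\ell_k/100$.

A proper $k$-start has $|\kappa|\le2.1\,\ell_k$, and changes $D_{ij}$ by $\kappa\cdot\nu_k$ up to an error $\ell_k/100$. A good particle has had fewer than $\eps^{-1/4}$ of them, and $(1+3\eps^{-1/4})\ell_k\le L_k/2$. This proves (i). It also shows that a good scrambled pair with $|D_{ij}-r_k|\le L_k$ satisfied
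\begin{equation}\label{eq:near}
|D_{ij}-r_k|\le2L_k
\end{equation}
just after its last scrambling collision.

Define a process $W$ as follows. At each proper scrambling collision, add the total weight of the pairs that contain the kicked particle, have a localized second member, and satisfy \eqref{eq:near} just afterwards. Then $W(t)$ bounds the weight of the good exceptional pairs.

Fix such a collision, its parameter $x$, and a localized second member, which takes no part in the collision. By \eqref{eq:kick}, the kick is uniform on a circle of radius at least $\theta r_{k+1}/2$ in a plane orthogonal to the axis. The projection of $V_i-V_j$ on that plane has length at least $r_k/2$, because $\nu_{k+1}$ and $e_3$ are orthogonal to $\nu_k$. After the collision, therefore,
$$
D_{ij}^2=D_0+D_1\cos\vartheta,\qquad D_1\ge\theta r_kr_{k+1}/2,
$$
where $\vartheta$ is a uniform angle and $D_0,D_1$ do not depend on it. Condition \eqref{eq:near} confines $D_{ij}^2$ to an interval of length $8L_kr_k=8\theta\sqrt\eps\,r_k^2$. The variable $\cos\vartheta$ falls in a given interval of length $z$ with probability at most $C_1\sqrt z$. So \eqref{eq:near} has probability at most $C\eps^{1/4}$.

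Proper collisions of $S_k\cup S_{k-1}$ have total intensity at most $CM_k/\tau_k$. Hence $\hat W(t_{k-1})\le C\eps^{1/4}M_k^2$, and the jumps of $W$ are at most $CM_k$. Now \eqref{eq:mart} and Proposition \ref{prop:good} give (ii).
\end{proof}

Since $4\ell_k\le L_k$, we obtain the following consequence:
\begin{equation}\label{eq:who}
\begin{array}{l}
\text{if $(i,j)$ is not exceptional and $\chi_k(D_{ij})>0$,}\\
\text{then $i$ is active and has had a $k$-start.}
\end{array}
\end{equation}

\subsubsection{Proof of Proposition \ref{prop:gate}}

Call $k$-starts and $k$-stops \emph{switches}. Let $X_1,\dots,X_5$ count the particles of $S_k$ that, by time $t$,
\begin{enumerate}
\item have had a switch;
\item have had a $k$-strike before any $k$-start;
\item are no longer active;
\item have had as their first switch a successful $k$-start, no later than $t_k/2$;
\item are counted by $X_4$ and have had a second switch.
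\end{enumerate}
Let $X_6$ and $X_7$ count the particles of $S_{k-1}$ that, by time $t$,
\begin{enumerate}
\item[6.] have had a $k$-strike;
\item[7.] have had a $k$-strike, a $(k-1)$-strike or a $(k-1)$-stop.
\end{enumerate}
Put $\delta:=A^{-2}$. Let $G_k$ be the event on which the conclusions of Propositions \ref{prop:loc}--\ref{prop:pairs} hold and, at all times, $|X_n-\hat X_n|\le\delta M_k$ for $n\le5$ and $|X_n-\hat X_n|\le\delta M_{k-1}$ for $n=6,7$. By \eqref{eq:count},
$$
\pp[G_k^c]\le(14A^4+o(1))/M_k\le15A^4/M_k .
$$
We argue on $G_k$, using the following rates.
\begin{itemize}
\item Particles $i\in S_k$ and $j\in S_{k-1}$ have a $k$-strike at rate $\chi_k(D_{ij})/(M_k\tau_k)$.
\item Each particle of $S_k$ has switches at rate at most $1/(25t_k)$.
\item Each of $S_k'$ and $S_k''$ contains at least $M_k/4$ localized particles. So a localized particle of $S_k$ has proper $k$-starts, and also proper $k$-stops, at rate at least $1/(400t_k)$.
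\item A proper $k$-start is successful with probability at least $1/2$. This follows from \eqref{eq:kick}, because $x\ge\theta$, $|u|\ge(1-C_\eps\eta)\eps r_k$, the axis is almost orthogonal to $\nu_k$, and $\pp[|\cos\vartheta|\ge0.7]>1/2$.
\end{itemize}
In particular,
\begin{equation}\label{eq:X1}
X_1(t)\le|S_k|\,t/(25t_k)+\delta M_k .
\end{equation}
Hence at least $M_k/3$ particles of $S_k$ are good and have no switch up to time $t_k$.

\medskip\noindent\emph{Proof of (a).} By \eqref{eq:who}, only exceptional pairs contribute to the intensity of $X_2$. So $X_2(t_{k+1})\le(\delta+o(1))M_k$. The particles counted in $F_k$ number at most $X_1(t_{k+1})+X_2(t_{k+1})$. By \eqref{eq:X1} and $\rho\ge A^2$, this is at most $3\delta M_k$.

\medskip\noindent\emph{Proof of (b).} Because of the $k$-stops, the intensity of $X_3=|S_k|-a_k$ is at least $(a_k-o(1)M_k)/(400t_k)$. After time $t_{k+1}$, the process $X_3$ increases by at most $a_k(t_{k+1})$. Under $\OFF_k$, therefore,
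$$
\int_0^{t_{k-1}}a_k(t)\,\ud t\le2M_kt_{k+1}+400t_k\big(A^{-3/2}+2\delta\big)M_k+o(1)M_k\tau_k\le C_1A^{-1/2}M_k\tau_k .
$$
By \eqref{eq:who}, the intensity of $X_6$ is at most $(2M_{k-1}a_k(t)+o(1)M_k^2)/(M_k\tau_k)$. It follows that $X_6(t_{k-1})\le C_1A^{-1/2}M_{k-1}$, which gives $\ON_{k-1}$ if $A$ is large.

\medskip\noindent\emph{Proof of (c).} On $[0,t_k/2]$ the intensity of $X_4$ is at least $(M_k/3)/(800t_k)$. Hence
$$
X_4(t_k/2)\ge M_k/4800-\delta M_k,\qquad X_5(t_k)\le X_4(t_k/2)/25+\delta M_k .
$$
From the particles counted by $X_4(t_k/2)$, discard those that, at time $t_k$, are counted by $X_5$, are not good, or have had a $(k+1)$-strike. Under $\ON_k$, and for large $A$, at least $10^{-4}M_k$ remain. Throughout $[t_k/2,t_k]$ each of them is good and active and has had exactly one $k$-start, which was successful.

Put $U:=|S_{k-1}|-X_7$. A good particle counted by $U$ forms an unscrambled pair with each of the remaining particles, and $\chi_k(D_{ij})=1$ by Proposition \ref{prop:pairs}(i). So on $[t_k/2,t_k]$ the intensity of $X_7$ is at least $10^{-4}(U-o(1)M_k)/\tau_k$. Since $U$ is non-increasing,
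$$
\big(1+A/40000\big)\,U(s+t_k/4)\le U(s)+3\delta M_{k-1}\qquad\text{for $s=t_k/2$ and $s=3t_k/4$.}
$$
Thus $U(t_k)\le C_1A^{-2}M_{k-1}$. An active particle of $S_{k-1}$ is either counted by $U$ or has had a $(k-1)$-strike. Under $F_{k-1}$ we get $a_{k-1}(t_k)\le C_1A^{-2}M_{k-1}$, which gives $\OFF_{k-1}$ if $A$ is large.

\medskip\noindent\emph{Proof of (d).} Localized particles of clusters other than $S_k$ lie outside the support of $\varphi_k$, and $\psi=1$ on that support. By \eqref{eq:loc}, the other clusters contribute $o(1)M_k$ to $\sum_i\varphi_k(V_i(t))$. So this sum is at most $3M_k$.

If $i\in S_k$ is good and active, Proposition \ref{prop:pairs}(i) applied to $(i,\star)$ gives $\varphi_k(V_i(t))=1$. Under $\ON_k$ there are at least $(1/3-A^{-1/4})M_k\ge M_k/4$ such particles for $t\le t_k$.

If $i\in S_k$ is not active and $\varphi_k(V_i(t))>0$, then $(i,\star)$ is exceptional. Such pairs have weight $M_k$, so there are $o(1)M_k$ of them. Under $\OFF_k$ the sum is therefore at most $(A^{-3/2}+o(1))M_k\le M_k/100$ for $t\ge t_{k+1}$.

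\medskip
Every lower bound required of $A$ above is absolute. Once $A$ and $\Lambda$ are fixed, the finitely many $o(1)$ terms are made as small as needed by choosing $\eps$ and then $\theta$, independently of $k$ and $N$. \qed

\subsubsection{The final step}

A configuration of depth $K$ satisfies $(\mathrm H_k)$ for $1\le k\le K$. If $M_K\ge\sqrt q$, then by \eqref{eq:param} the probability that one of $G_1,\dots,G_K$ fails is at most
$$
\sum_{k\le K}15A^4/M_k\le30A^4/\sqrt q<0.005 .
$$
The event $\ON_K$ holds, because $S_{K+1}$ is empty. On $G_1\cap\dots\cap G_K$, parts (a)--(c) of Proposition \ref{prop:gate} give in turn $\OFF_{K-1}$, $\ON_{K-2}$, $\OFF_{K-3}$, and so on. Part (d) then gives the first assertion of Theorem \ref{thm:parity}.

For fixed $k$, the probability of $(\mathrm H_k)$ tends to $1$ by the law of large numbers, and $15A^4/M_k\to0$. So part (d) also gives the second assertion. \qed

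\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:max}}

We first prove \eqref{eq:two} and \eqref{eq:osc} for every kernel \eqref{eq:kernel}. Put $T:=t_1$. Given $t\in(0,T]$, choose $k\ge1$ with $t\in[t_{k+1},t_k]$, and let $\varphi:=\varphi_k$, $m:=m_k$.

The levels beyond $K$ have total mass $q^{-K-1}$, and $Nq^{-K-1}=3M_K/(q-1)$. So they are all empty with probability
$$
(1-q^{-K-1})^N\ge\exp\{-6M_K/(q-1)\}.
$$
Given this event, the size of a cluster of level $l\le K$ is binomial with mean in $[M_l,1.1M_l]$. By Chebyshev's inequality, it lies outside $[M_l/2,2M_l]$ with probability at most $5/M_l$. Hence
\begin{equation}\label{eq:depth}
\pp[\text{depth }K]\ge(1-30/M_K)\exp\{-6M_K/(q-1)\}.
\end{equation}

For large $N$, let $K$ be the largest integer with $M_K\ge\sqrt q$. Then $K>k$, and both $M_K$ and $M_{K-1}$ lie in $[q^{1/2},q^{5/2}]$. By \eqref{eq:depth}, the depths $K$ and $K-1$ each have probability bounded below by a positive constant depending only on $q$. They have opposite parities, so Theorem \ref{thm:parity} gives \eqref{eq:two}.

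Next, let $N_K$ be the least $N$ with $Nm_K\ge\sqrt q$. For $N=N_K$, the right side of \eqref{eq:depth} exceeds $0.995$, so the conclusion of the parity law holds with unconditional probability at least $0.99$. By exchangeability, $\ee\,\varphi(V_1(t))=\ee\langle\varphi,\mu^N_t\rangle$. When $K-k$ is even, this is at least $0.99\,m/4$. As $K\to\infty$ with $K-k$ odd, its upper limit is at most $m/100+0.01\cdot3m$, by the last assertion of Theorem \ref{thm:parity}. This proves \eqref{eq:osc}.

For Theorem \ref{thm:main}, take
$$
\Phi(r):=\Phi_0(r)+\theta^4r^\gamma,\qquad b(x):=b_\theta(x)+\theta^4|x| .
$$
The summands of $\Phi_0$ are rescaled copies of one another with disjoint supports, so $\Phi b$ is regular of order $\gamma$. Also $0\le\Phi b-\Phi_0b_\theta\le(2\theta^3+3\theta^4)r^\gamma$, so \eqref{eq:kernel} holds.

For Theorem \ref{thm:max}, put $\sigma:=\theta^{-2}(1+\sup b_0)$ and $P(r,x):=\sigma\Phi_0(r/\lambda)b_\theta(x)$. Then $P\le4\sigma\theta^{-1}\lambda^gr^\gamma\mathbf 1_{\{r\le2\lambda\}}$, which is the required bound if $\lambda$ is small. If $V(t)$ is Kac's process for the kernel $\Phi_0b_\theta+b_0/\sigma$, which satisfies \eqref{eq:kernel}, then $\lambda V(\sigma t)$ is Kac's process for $b_0+P$. Rescaling $f_0$, $\varphi$ and $T$ completes the proof. \qed

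\subsection{Proof of Theorem \ref{thm:pos}}

The argument is a version, for regular kernels, of the Wasserstein estimates of \cite{FMo,Xu}. For a signed measure $f$ put
$$
\|f\|:=\int(1+|v|^2)\,|f|(\ud v)+\sup_y\int|v-y|^{-g}\,|f|(\ud v).
$$
H\"older's inequality gives $\|f_0\|<\infty$, because $p>3/(3-g)$. Define $Q^+(f,\tilde f)$ and $Q^-(f,\tilde f)$ as the images of the measure $B\,\ud\omega\,f(\ud v)\tilde f(\ud w)$ under $(v,w,\omega)\mapsto v_*$ and $(v,w,\omega)\mapsto v$. From $|v_*|^2\le|v|^2+|w|^2$, and from \eqref{eq:circle} with $r=0$ and $\sigma=g$, we get
$$
\|Q^\pm(f,\tilde f)\|\le C\|f\|\,\|\tilde f\| .
$$
If $\lambda$ is large, then $\lambda f-Q^-(f,f)\ge0$ for all $f\ge0$ with $\|f\|\le2\|f_0\|$. For small $T$, the equation
$$
f_t=e^{-\lambda t}f_0+\int_0^te^{-\lambda(t-s)}\big[Q^+(f_s,f_s)+\lambda f_s-Q^-(f_s,f_s)\big]\ud s
$$
is thus solved by contraction among continuous paths on $[0,T]$ of non-negative measures of norm at most $2\|f_0\|$. The fixed point is a weak solution.

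Let $\tilde f$ be any weak solution with the same datum. For $1$-Lipschitz $\varphi$, the function $\cA\varphi$ is continuous and bounded by $C|u|^{1-g}$. So \eqref{eq:boltz} extends to such $\varphi$, and the Kantorovich distance
$$
Z(t):=\sup_{\mathrm{Lip}(\varphi)\le1}\langle\varphi,\tilde f_t-f_t\rangle
$$
is Lipschitz in $t$. Fix $t$, an optimal $\varphi$, and an optimal coupling $\Gamma$ of $f_t$ and $\tilde f_t$. Then $\varphi(\tilde v)-\varphi(v)=|\tilde v-v|$ for $\Gamma$-almost all $(v,\tilde v)$. Since $Z(s)\ge\langle\varphi,\tilde f_s-f_s\rangle$ with equality at $s=t$, at every point of differentiability
$$
Z'(t)\le\iint\big[\cA\varphi(\tilde v,\tilde w)-\cA\varphi(v,w)\big]\,\Gamma(\ud v\,\ud\tilde v)\,\Gamma(\ud w\,\ud\tilde w).
$$
Write $B$ and $\tilde B$ for the kernel at $(u,\omega)$ and at $(\tilde u,\omega)$. For the same $\omega$, the two kicks differ by at most $|\tilde u-u|$. So the bracket is at most
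$$
\int_{S^2}\Big[(B\wedge\tilde B)\,|\tilde u-u|+(\tilde B-B)_+|\tilde u|+(B-\tilde B)_+|u|\Big]\ud\omega\le C|\tilde u-u|\,|u|^{-g}.
$$
For the last inequality, use $|\nabla_uB|\le C|u|^{-g-1}$ when $|\tilde u-u|\le|u|/2$. Otherwise use $|u|^{1-g}+|\tilde u|^{1-g}\le C|\tilde u-u|\,|u|^{-g}$.

Since $|\tilde u-u|\le|\tilde v-v|+|\tilde w-w|$, we obtain $Z'(t)\le C\|f_t\|Z(t)$. By Gronwall's lemma, $\tilde f=f$ on $[0,T]$. Proposition \ref{prop:limits} now gives the convergence of $\mu^N_t$. \qed

\appendix
\section{Appendix}

\subsection{Non-explosion of Kac's process}\label{a:explosion}

For fixed $\omega$, the collision of two given particles is an isometric involution of $\R^{3N}$ that preserves its own rate. So the jump kernel $\mathcal J(V,\ud V')$ is symmetric with respect to Lebesgue measure on any ball centered at the origin, and such balls are invariant. Let $\mathcal R(V)$ be the total jump rate. It is locally integrable, since $\gamma>-3$.

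Start the minimal process from Lebesgue measure on a ball. Let $p^{(n)}_t$ be its density on the event that fewer than $n$ jumps have occurred. Then $p^{(0)}=0$ and
$$
p_t^{(n+1)}(V)=e^{-\mathcal R(V)t}+\int_0^te^{-\mathcal R(V)(t-s)}\int p^{(n)}_s(V')\,\mathcal J(V,\ud V')\,\ud s .
$$
By induction, $p^{(n)}\le1$. So the expected number of jumps before time $t$, integrated over the ball, is at most $t\int\mathcal R<\infty$. Hence the process does not explode from almost every initial point.

\subsection{Proof of Proposition \ref{prop:limits}}\label{a:limits}

For bounded Lipschitz $\varphi$, we have $|\varphi(v_*)-\varphi(v)|\le C\min\{1,|u|\}$. Since $g<1$, the function $\cA\varphi$ is bounded and continuous, and it vanishes on the diagonal. The process
$$
\langle\varphi,\mu^N_t\rangle-\langle\varphi,\mu^N_0\rangle-\int_0^t\langle\cA\varphi,\mu^N_s\otimes\mu^N_s\rangle\,\ud s
$$
is a martingale with predictable quadratic variation at most $Ct/N$. So $\langle\varphi,\mu^N_\cdot\rangle$ is tight, with continuous limit points. The energy $\langle|v|^2,\mu^N_t\rangle$ is constant in time and converges to that of $f_0$, which gives compact containment. Tightness of the measure-valued processes follows from Jakubowski's criterion \cite{Ja}. The martingale vanishes in the limit, so every limit point satisfies \eqref{eq:boltz} for a countable dense family of test functions, and then for all of them by approximation. Its second moments are bounded by Fatou's lemma.

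\subsection{Proof of Proposition \ref{prop:ineq}}\label{a:ineq}

If $|u|x\le h(v)/2$, then $h(v_*)\ge h(v)/2$ and \eqref{eq:circle} is clear. Otherwise, by \eqref{eq:kick}, $v_*$ is uniform on a circle of radius $R\ge\frac12h(v)\sqrt{1-x^2}$. Project $y$ on the plane of this circle, and measure the angle $\vartheta$ from a diameter whose line passes through the projection. Then $h(v_*)\ge|v_*-y|\ge R|\sin\vartheta|$. Since $|\sin\vartheta|^{-\sigma}$ is integrable, \eqref{eq:circle} follows.

For \eqref{eq:weight}, suppose first that $h(w)\le2h(v)$. By $\min\{1,z\}\le z^g$, the left side is at most
$$
s^gh(v)^{-g}\le s^gr^{-g}(r/h(v))^a\le2s^gr^{-g}(r/h(w))^a .
$$
If $h(w)>2h(v)$, then $|u|\ge h(w)/2$. By $\min\{1,z\}\le z^\beta$ and $h(v)\ge r$, the left side is at most $s^\beta r^{-\beta}|u|^{-a}\le2s^\beta r^{-g}(r/h(w))^a$.

\subsection{Proof of Proposition \ref{prop:dist}}\label{a:dist}

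Let $j\ne l$ be the level of $y$, and put $i:=\min\{j,l\}+1$ and $\Delta:=|c_l-c_j|$. If $|j-l|=1$, then $\Delta=r_i$. Otherwise $\pm(c_l-c_j)=r_i(d_1\nu_i+d_2\nu_{i+1})$ with $d_1$ and $\Lambda d_2$ in $[1,1.001]$, so that $\Delta/r_i\in[1+\Lambda^{-2}/3,\,1.01]$. This settles the case $y=c_j$. Recall that $\eps\le\Lambda^{-2}/4$.

Let $y=c'_j$. If $j<l$, the shift from $c_j$ to $c_j'$ has length $\eps\Lambda r_i$ and points away from $c_l$ along $\nu_i$, so $|c_l-y|/r_i\in[1+\eps\Lambda,\,1.02]$. If $j=l+1$, then $|c_l-y|=r_i\sqrt{1+\eps^2}$. If $j\ge l+2$, the shift has length at most $\Lambda^{-3}r_i/4$, so $|c_l-y|/r_i\in[1+\Lambda^{-2}/4,\,1.02]$.

Let $y=c_j''$, so that $|c_l-y|^2=\Delta^2+r_j^2/4$. If $j=l+1$, then $|c_l-y|=r_i\sqrt5/2$. If $j\ge l+2$, then $\Delta\le|c_l-y|\le1.02\,r_i$. If $j<l$, then $\Lambda\Delta/r_j\in[1,1.01]$, so $2|c_l-y|/r_j\in[1+\Lambda^{-2},\,1.01]$.

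Finally, each window lies in an interval of the form $r_i[1-4\theta\eps,1+4\theta\eps]$, or within relative distance $2\Lambda^{-3}$ of some $r_i/2$ or $r_i/4$. The last assertion follows for $\theta\le\eps/24$.

\end{document}
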